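\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\sk}{\kappa}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\bks}{\setminus}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\Ideal}{\operatorname{Ideal}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\inpro}[1]{\langle #1\rangle}
\newcommand{\topic}[1]{\bigskip\noindent{\bf #1.}}
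\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title{A short proof of the main theorem of external zonotopal algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
\noindent{\bf Key words.} Zonotopal algebra, polynomial interpolation,
hyperplane arrangements, matroids, duality, kernels of differential operators.

\medskip
\noindent{\bf AMS subject classification.} 13F20, 05B35, 52C35, 41A05, 41A63.
\par}

\begin{abstract}
Li and Ron attached a dual pair of polynomial spaces to every solid,
incremental assignment on a vector configuration, and found two explicit bases
for one of the spaces. We give a short, self-contained proof of their theorem
and of its companion for assignments that are only solid. One space is bounded
by differentiating greedily, and the other by counting the hyperplanes on which
a polynomial vanishes.
\end{abstract}

\section{Introduction}

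\noindent{\bf General.}
Zonotopal algebra associates two polynomial spaces with a finite multiset
$X\subset\R^n$. The $\calP$-space is spanned by products of linear forms, and
the $\calD$-space is the solution space of a system of differential equations.
The two are dual to each other, and their common dimension is the number of
certain vertices of a hyperplane arrangement. Li and Ron \cite{LR} established
this for a large family of {\it external} spaces. The purpose of this paper is
to prove their result by a direct argument. We use only linear algebra and the
fact that a nonzero polynomial of degree $d$ vanishes on at most $d$
hyperplanes.

\topic{Notation}
Let $\Pi:=\C[t_1,\ldots,t_n]$, and let $\Pi_k$ consist of the polynomials of
degree at most $k$. A vector $z\in\R^n$ gives the linear form
$p_z(t):=z\cdot t$ and the derivative $D_z:=p_z(D)$. For a multiset $Z$ we put
$p_Z:=\prod_{z\in Z}p_z$. Polynomials are paired by
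$$\inpro{p,f}:=(p(D)f)(0).$$
We write $\I(X)$ for the independent subsets of $X$, and $\B(X)$ for those that
are bases of $\R^n$. Repeated vectors count as different elements, and $X$ need
not span $\R^n$. If $X$ is ordered by $\prec$ and $I\in\I(X)$, then
$$X(I):=\{z\in X\bks I\mid z\notin\Span\{b\in I\mid b\prec z\}\}.$$

\topic{Earlier work}
The central spaces come from box spline theory. Dahmen and Micchelli \cite{DM}
found the dimension of the $\calD$-space. Dyn and Ron \cite{DR} proved the
duality, and constructed the basis $(p_{X(B)})_{B\in\B(X)}$ of the
$\calP$-space. External spaces were introduced in \cite{PSS,HR} and generalized
in \cite{AP,HRX,L12}; the framework of \cite{LR} unifies these constructions.

The proof in \cite{LR} has several separate parts. The dimension of the
$\calD$-space is obtained from a deletion--restriction tree and the placibility
theorem of \cite{BRS96}. A descending induction shows that the $\calP$-space
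and the defining ideal of the $\calD$-space together span $\Pi$. The spanning
property of the bases takes two more inductions and the central theory of
\cite{DR}. Later, Lenz \cite{L16} extended the duality to forward exchange
matroids and built dual bases from splines. His $\calP$-space is by definition
the span of the homogeneous basis, so identifying it with the space
(\ref{defP}) below remains a separate task. More recently, Crowley and Larson
\cite{CL} recovered dimension formulas for the spaces of \cite{AP}, and for many
hierarchical spaces, from cohomology vanishing on augmented wonderful varieties.

\topic{The setup of Li and Ron}
An {\it assignment} is a map $\sk:2^X\to\{0,1,2,\ldots\}$.

\begin{definition}
The assignment $\sk$ is {\bf solid} if $\sk(Z)\le\sk(Z')$ whenever
$\Span Z\subset\Span Z'$. It is {\bf incremental} if
$\sk(Z\cup x)\le\sk(Z)+1$ for all $Z\subset X$ and $x\in X$.
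\end{definition}

Throughout the paper $\sk$ is solid. In particular, $\sk(Z)$ depends only on
$\Span Z$. The $\calP$-space is
\begin{equation}\label{defP}
\calP_\sk:=\sum_{Z\subset X}p_{X\bks Z}\,\Pi_{\sk(Z)}.
\end{equation}

For $I\in\I(X)$ put $m(I):=\sk(I)+n-\#I$. Let $Y=\{y_1,y_2,\ldots\}\subset\R^n$
be a finite sequence of length at least $\max_I m(I)$, and put
$Y_k:=\{y_1,\ldots,y_k\}$ and $X':=X\cup Y$. Order $X'$ by listing $X$ first, in
any order, and then $y_1,y_2,\ldots$. The sequence $Y$ is in general position:
no $y\in Y$ is spanned by fewer than $n$ other elements of $X'$. Thus:
\begin{itemize}
\item[(G1)] If $I\in\I(X)$, $J\subset Y$ and $\#I+\#J\le n$, then $I\cup J$ is
independent.
\end{itemize}
The $\calD$-space is defined by
\begin{align*}
\B_\sk&:=\{B\in\B(X')\mid B\cap Y\subset Y_{m(B\cap X)}\},\\
\calJ_\sk&:=\Ideal\{p_Z\mid Z\subset X',\ Z\text{ meets every }B\in\B_\sk\},\\
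\calD_\sk&:=\{f\in\Pi\mid p(D)f=0\text{ for all }p\in\calJ_\sk\}.
\end{align*}
By the choice of $m(I)$,
\begin{equation}\label{gaps}
\#(Y_{m(I)}\bks B)=\sk(I)\qquad\text{for }B\in\B_\sk,\quad I=B\cap X.
\end{equation}

\topic{The arrangement and the least map}
Choose real constants $\lambda_z$, $z\in X'$, and put $q_z:=p_z-\lambda_z$ and
$q_Z:=\prod_{z\in Z}q_z$. For $S\subset X'$, let $H_S\subset\R^n$ be the set of
common zeros of the $q_z$, $z\in S$. If $S$ is independent, then $H_S$ is an
affine subspace of dimension $n-\#S$. For a basis $B$ it is a single point, the
{\it vertex} $\calV(B)$. The constants are generic, in the sense that no $n+1$
of the $q_z$ have a common zero. Thus:
\begin{itemize}
\item[(G2)] If $H_S\ne\emptyset$, then $S$ is independent. In particular,
$q_z(\calV(B))=0$ if and only if $z\in B$.
\end{itemize}
Indeed, if $H_S\neq\emptyset$ and $S_0$ is a maximal independent subset of $S$,
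then $H_S=H_{S_0}$. An element $z\in S\bks S_0$ and a basis $B\supset S_0$ would
then give $n+1$ polynomials vanishing at $\calV(B)$.

By (G2), the set $V_\sk:=\calV(\B_\sk)$ has $\#\B_\sk$ points. Let $\Exp(V_\sk)$
be the span of the exponentials $e_v:t\mapsto e^{v\cdot t}$, $v\in V_\sk$. The
{\it least space} $\Pi(V_\sk)$ of \cite{BR90} is the span of the polynomials
$f_\downarrow$, $0\ne f\in\Exp(V_\sk)$, where $f_\downarrow$ is the nonzero
homogeneous term of lowest degree in the Taylor series of $f$.

\topic{The theorems}
We prove the following two results, which are Theorems 1.12 and 1.14 of
\cite{LR}. The second is the main one.

\begin{theorem}[\cite{LR}]\label{thmsolid}
If $\sk$ is solid, then:
\begin{itemize}
\item[(a)] $\dim\calD_\sk=\#\B_\sk$ and $\calD_\sk=\Pi(V_\sk)$.
\item[(b)] $\calP_\sk+\calJ_\sk=\Pi$.
\item[(c)] For each $v\in V_\sk$, some $L_v\in\calP_\sk$ equals $1$ at $v$ and
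$0$ on the rest of $V_\sk$.
\end{itemize}
\end{theorem}

For $B\in\B_\sk$ we abbreviate
$$C_B:=(X\cup Y_{m(B\cap X)})\bks B,\qquad Q_B:=q_{C_B}.$$

\begin{theorem}[\cite{LR}]\label{thmmain}
If $\sk$ is solid and incremental, then both $(Q_B)_{B\in\B_\sk}$ and
$(p_{X'(B)})_{B\in\B_\sk}$ are bases for $\calP_\sk$. Consequently
$\dim\calP_\sk=\#\B_\sk$, the $L_v$ form a basis as well, and
$\calP_\sk\oplus\calJ_\sk=\Pi$.
\end{theorem}

\begin{example}\label{eg}
Let $X=\{x_1,x_2\}$ be the standard basis of $\R^2$. Let $\sk(X)=2$, and let
$\sk=1$ on the other subsets (this example is taken from \cite{LR}). Then
$\calP_\sk=\Pi_2+t_1t_2\Pi_1$ has dimension $8$. The eight members of $\B_\sk$
are all the pairs in $X\cup Y_3$ except $\{x_1,y_3\}$ and $\{x_2,y_3\}$.
\end{example}

\topic{Our approach}
The lower bounds on the two dimensions are easy. To get the upper bounds, we do
not rewrite generators in terms of a proposed basis. We show instead that
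$\#\B_\sk$ linear functionals suffice to detect every nonzero element of the
space:
\begin{itemize}
\item A nonzero $f\in\calD_\sk$ has $\inpro{p_{X'(B)},f}\ne0$ for some
$B\in\B_\sk$ (Proposition \ref{propD}).
\item If $\sk$ is incremental, a nonzero $f\in\calP_\sk$ has
$f(\calV(B))\neq0$ for some $B\in\B_\sk$ (Proposition \ref{propP}).
\end{itemize}
In each case $B$ is read off directly from $f$. These two arguments replace the
placibility theory, the inductions and the appeal to the central case.

Several ingredients are borrowed. Lemma \ref{lemleast} is due to de Boor and Ron
\cite{BR90,BR91}. Lemma \ref{lemin} and the observation behind Lemma
\ref{lemtri} are in \cite[\S3]{LR}. We include their short proofs. The link
between greedy bases and the sets $X(B)$ is classical in the theory of matroid
activities \cite{Bj}. Degree bounds like Lemma \ref{lemdeg} are the easy half of
the power ideal descriptions in \cite{BDR,AP,L12}. Counting zeros on flats is a
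familiar device in interpolation at the vertices of a generic arrangement, which
goes back to Chung and Yao \cite{CY}.

\section{Analysis of $\calD_\sk$}

We begin with the upper bound on $\dim\calD_\sk$.

\begin{proposition}\label{propD}
If $0\ne f\in\calD_\sk$, then $\inpro{p_{X'(B)},f}\ne0$ for some $B\in\B_\sk$.
\end{proposition}

\begin{proof}
Start with $g:=f$ and $B:=Z:=\emptyset$, and visit the elements $z\in X'$ in
order. At each $z$, apply the first rule that fits:
\begin{enumerate}
\item If $z\in\Span B$, do nothing.
\item If $D_zg\ne0$, replace $g$ by $D_zg$ and add $z$ to $Z$.
\item Otherwise, add $z$ to $B$.
\end{enumerate}
At the end $B$ is independent, $Z=X'(B)$, and $g=p_Z(D)f\ne0$. Since derivatives
commute, $D_bg=0$ for all $b\in B$.

As $g\ne0$, we have $p_Z\notin\calJ_\sk$, so some $B'\in\B_\sk$ is disjoint from
$Z$. Rule 2 was therefore not applied to any element of $B'$, and so
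\begin{equation}\label{dom}
z\in\Span\{b\in B\mid b\preceq z\}\qquad\text{for every }z\in B'.
\end{equation}
Hence $B$ is a basis, $g$ is a nonzero constant, and $\inpro{p_{X'(B)},f}\ne0$.

It remains to check that $B\in\B_\sk$. This is clear if $B\subset X$. Otherwise
let $y_k$ be the last element of $B$, and put $I:=B\cap X$ and $I':=B'\cap X$.
By (\ref{dom}), $I'\subset\Span I$, so $\sk(I')\le\sk(I)$. Also $k\le m(I')$,
for otherwise (\ref{dom}) would put the basis $B'$ inside $\Span(B\bks y_k)$. By
(G1), rule 1 was not applied to any element of $Y_k$. Thus $Y_k\bks B$ lies in
$Z$ and is disjoint from $B'$. Using (\ref{gaps}) for $B'$, we get
$$k-(n-\#I)=\#(Y_k\bks B)\le\#(Y_{m(I')}\bks B')=\sk(I')\le\sk(I).$$
This says that $k\le m(I)$, as required.
\end{proof}

The matching lower bound comes from the least space.

\begin{lemma}[\cite{BR90,BR91}]\label{lemleast}
$\dim\Pi(V_\sk)=\#\B_\sk$ and $\Pi(V_\sk)\subset\calD_\sk$.
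\end{lemma}

\begin{proof}
Filter $\Exp(V_\sk)$ by the order of vanishing at $0$. The successive quotients
are the homogeneous components of $\Pi(V_\sk)$, so
$\dim\Pi(V_\sk)=\dim\Exp(V_\sk)=\#\B_\sk$.

Suppose that $Z$ meets every $B\in\B_\sk$. Then $q_Z(D)e_v=q_Z(v)e_v=0$ for all
$v\in V_\sk$, so $q_Z(D)f=0$ for every $f\in\Exp(V_\sk)$. For $f\neq 0$, the
term of degree $\deg f_\downarrow-\#Z$ in this identity reads
$p_Z(D)f_\downarrow=0$.
\end{proof}

\begin{corollary}\label{corD}
We have $\calD_\sk=\Pi(V_\sk)$ and $\dim\calD_\sk=\#\B_\sk$. The polynomials
$p_{X'(B)}$, $B\in\B_\sk$, form a basis for $\Pi$ modulo $\calJ_\sk$.
\end{corollary}

\begin{proof}
By Proposition \ref{propD}, the $\#\B_\sk$ functionals $\inpro{p_{X'(B)},\cdot}$
span the dual space of $\calD_\sk$. With Lemma \ref{lemleast}, this gives the
first two claims and shows that these functionals are a basis of the dual space.
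The ideal $\calJ_\sk$ is homogeneous and the pairing is nondegenerate in each
degree, so $\calJ_\sk=\{p\in\Pi\mid\inpro{p,\calD_\sk}=0\}$. Hence
$p\mapsto\inpro{p,\cdot}$ identifies $\Pi/\calJ_\sk$ with that dual space.
\end{proof}

\section{Analysis of $\calP_\sk$}

To finish the proof of Theorem \ref{thmsolid} we need two observations about the
proposed bases.

\begin{lemma}\label{lemin}
For every $B\in\B_\sk$, both $p_{X'(B)}$ and $Q_B$ lie in $\calP_\sk$.
\end{lemma}

\begin{proof}
Let $I:=B\cap X$ and $T\subset C_B$. The set $Z:=X\bks T$ contains $I$, so
$\#(T\cap Y)\le\sk(I)\le\sk(Z)$ by (\ref{gaps}). Hence
$p_T=p_{X\bks Z}\,p_{T\cap Y}\in\calP_\sk$. Now $Q_B$ expands into a linear
combination of such $p_T$. Also $X'(B)\subset C_B$, because no element of
$X'(B)$ comes after the whole of $B$.
\end{proof}

\begin{lemma}\label{lemtri}
The matrix $\big(Q_B(\calV(B'))\big)_{B,B'\in\B_\sk}$ is invertible.
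\end{lemma}

\begin{proof}
By (G2), the entry at $(B,B')$ is nonzero exactly when $B'\cap C_B=\emptyset$.
This holds for $B'=B$, and in general it forces $B'\cap X\subset B\cap X$. If
moreover $B'\cap X=B\cap X$, then $B'\subset X\cup Y_{m(B\cap X)}=B\cup C_B$, so
$B'=B$. Thus, when $\B_\sk$ is listed by increasing $\#(B\cap X)$, the matrix is
triangular with nonzero diagonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsolid}]
Part (a) is in Corollary \ref{corD}, and (b) follows from that corollary and
Lemma \ref{lemin}. By Lemma \ref{lemtri}, linear combinations of the $Q_B$ take
arbitrary values on $V_\sk$. They lie in $\calP_\sk$ by Lemma \ref{lemin}, which
proves (c).
\end{proof}

The $L_v$ are thus computed by back substitution. A closed form for them, which
we do not need, is given in \cite[\S3.3]{LR}.

\section{Incremental assignments}

\subsection{Proof of Theorem \ref{thmmain}: counting hyperplanes}

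For an affine subspace $H\subset\R^n$, put
$$F_H:=\{x\in X\mid p_x\text{ is constant on }H\},\qquad
d(H):=\#(X\bks F_H)+\sk(F_H).$$
Incrementality enters the proof only through the next lemma.

\begin{lemma}\label{lemdeg}
If $\sk$ is incremental, then every $f\in\calP_\sk$ satisfies
\begin{equation}\label{deg}
\deg(f|_H)\le d(H)\qquad\text{for every affine subspace }H.
\end{equation}
\end{lemma}

\begin{proof}
Write $F:=F_H$. On $H$, an element of $p_{X\bks Z}\Pi_{\sk(Z)}$ has degree at
most $\#(X\bks(F\cup Z))+\sk(Z)$. Since
$\sk(Z)\le\sk(F\cup Z)\le\sk(F)+\#(Z\bks F)$, this is at most $d(H)$.
\end{proof}

\begin{proposition}\label{propP}
A nonzero polynomial $f$ that satisfies (\ref{deg}) does not vanish on all of
$V_\sk$.
\end{proposition}

\begin{proof}
Choose a maximal $I\in\I(X)$ with $f|_{H_I}\not\equiv0$; this is possible since
$H_\emptyset=\R^n$. Then choose a maximal $J\subset Y_{m(I)}$ with
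$\#J\le n-\#I$ and $f|_{H_{I\cup J}}\not\equiv0$. By (G1), $S:=I\cup J$ is
independent. If $\#S=n$, then $S\in\B_\sk$ and $f(\calV(S))\ne0$, so we are done.

Suppose that $\#S<n$. Put $H:=H_S$ and $F:=X\cap\Span I$, and consider
$$z\in(X\bks F)\cup(Y_{m(I)}\bks J).$$
By (G1), $S\cup z$ is independent. In particular $F_H=F$, so
$d(H)=\#(X\bks F)+\sk(I)$. Each $H_{S\cup z}$ is a hyperplane of $H$, and $f$
vanishes on it: by the maximality of $I$ if $z\in X$, and by that of $J$ if
$z\in Y$. These hyperplanes are distinct, since by (G2) the intersection
$H_{S\cup\{z,z'\}}$ of two of them is empty or has codimension $2$ in $H$. As
$f|_H\not\equiv0$, it follows that
$$\deg(f|_H)\ \ge\ \#(X\bks F)+m(I)-\#J\ =\ d(H)+n-\#S\ >\ d(H),$$
which contradicts (\ref{deg}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
By Lemma \ref{lemdeg} and Proposition \ref{propP}, restriction to $V_\sk$ is
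injective on $\calP_\sk$. Hence $\dim\calP_\sk\le\#\B_\sk$. The families
$(p_{X'(B)})$ and $(Q_B)$ lie in $\calP_\sk$ by Lemma \ref{lemin}, and they are
linearly independent by Corollary \ref{corD} and Lemma \ref{lemtri},
respectively. So both are bases, and so is the independent family $(L_v)$.
Corollary \ref{corD} now gives $\calP_\sk\oplus\calJ_\sk=\Pi$.
\end{proof}

\begin{example}[continuation of Example \ref{eg}]
Let $f\in\calP_\sk$ vanish on $V_\sk$. On each line $H_{\{x_i\}}$ it has degree
at most $2$ and three zeros, so it vanishes there. Thus $f=q_{x_1}q_{x_2}g$ with
$\deg g\le1$. The polynomial $g$ vanishes at the vertices of the triangle cut
out by $q_{y_1},q_{y_2},q_{y_3}$, so $f=0$.
\end{example}

\subsection{Consequences: Hilbert function, power ideals and a converse}

The proofs of both theorems are complete. We close with three short corollaries.

First, the homogeneous basis gives the Hilbert function, as in \cite{LR}. If
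$B\in\B_\sk$ has last element $y_k$ and $I=B\cap X$, then
$X'(B)=X(I)\cup(Y_k\bks B)$. Counting these $B$ according to $i:=\#(Y_k\bks B)$,
we find that for solid and incremental $\sk$ the spaces $\calP_\sk$ and
$\calD_\sk$ have the Hilbert series
$$\sum_{B\in\B(X)}s^{\#X(B)}+\sum_{I\in\I(X)\bks\B(X)}s^{\#X(I)}
\sum_{i=0}^{\sk(I)}\binom{i+n-\#I-1}{i}s^i.$$

Second, Proposition \ref{propP} used nothing about $f$ except its degrees. This
yields a description of $\calP_\sk$ as the kernel of a power ideal, of the kind
proved in \cite{AP,L12} for the external spaces studied there.

\begin{corollary}
If $\sk$ is solid and incremental, then
$$\calP_\sk=\{f\in\Pi\mid D_\eta^{\,d(\R\eta)+1}f=0
\text{ for all }\eta\in\R^n\bks\{0\}\}.$$
\end{corollary}

\begin{proof}
The right side consists of the $f$ that satisfy (\ref{deg}) on lines. Such an
$f$ satisfies (\ref{deg}) on every $H$: this is trivial for points, and
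otherwise a generic line $\ell\subset H$ has $F_\ell=F_H$ and
$\deg(f|_\ell)=\deg(f|_H)$. So the right side has dimension at most $\#\B_\sk$
by Proposition \ref{propP}. It contains $\calP_\sk$ by Lemma \ref{lemdeg}, and
$\dim\calP_\sk=\#\B_\sk$.
\end{proof}

Third, \cite[Example 4.2]{LR} notes that, for one family of planar examples,
incrementality is also necessary for the dimension formula. This holds in
general.

\begin{corollary}
Let $\sk$ be solid, and put
$\hat\sk(Z):=\max_{T\subset X}\big(\sk(Z\cup T)-\#T\big)$. Then
$$\dim\calP_\sk=\sum_{I\in\I(X)}\binom{\hat\sk(I)+n-\#I}{n-\#I}.$$
In particular, $\dim\calP_\sk=\#\B_\sk$ if and only if $\sk$ is incremental.
\end{corollary}

\begin{proof}
Clearly $\hat\sk$ is solid and $\hat\sk\ge\sk$. Replacing $T$ by $T\cup x$ shows
that $\hat\sk$ is incremental. If $T$ attains the maximum for $Z$, then
$$p_{X\bks Z}\,\Pi_{\hat\sk(Z)}\subset
p_{X\bks(Z\cup T)}\,\Pi_{\sk(Z\cup T)}.$$
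Hence $\calP_{\hat\sk}=\calP_\sk$. By (G1),
$\#\B_\sk=\sum_{I}\binom{\sk(I)+n-\#I}{n-\#I}$, and likewise for $\hat\sk$ (with
a longer $Y$ if needed). The formula now follows from Theorem \ref{thmmain}
applied to $\hat\sk$.

If $\dim\calP_\sk=\#\B_\sk$, then comparing the two sums gives
$\hat\sk(I)=\sk(I)$ whenever $\#I<n$. For $\#I=n$ this holds because $\sk$ is
solid. Both assignments depend only on spans, so $\sk=\hat\sk$ is incremental.
The converse is Theorem \ref{thmmain}.
\end{proof}

\end{document}
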